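\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}
\title[Entire solutions of $f(u)=g(v)$]{Entire solutions of the equation $f(u)=g(v)$ and Ritt's problem for transcendental functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

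\begin{abstract}
Ritt's second theorem describes the polynomial solutions of $f\circ u=g\circ v$. We study this equation when all four functions are entire. We assume that $f$ and $g$ have comparable growth, which holds for instance if both have finite order and positive lower order. We prove that $u$ and $v$ are then algebraically dependent, except for three explicit families, the simplest member of which is the pair $e^z$, $z+e^z$. Nothing is assumed about the growth of $u$ and $v$. The main step is to show that the remaining solutions satisfy an algebraic differential equation with separated variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ritt's problem for entire functions is to describe the solutions of
\begin{equation}\label{main}
f\circ u=g\circ v
\end{equation}
in non-constant entire functions. Given $f$ and $g$, it asks which components of the analytic curve $f(x)=g(y)$ carry an entire curve. For polynomials the answer is Ritt's second theorem \cite{Ritt}: once common left and right factors are removed, one of the functions is a power or a Chebyshev polynomial.

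The classical extensions keep two of the four functions polynomial. Pakovich \cite{Pak} solved \eqref{main} for polynomials $f,g$, and he points out that no analogue of Ritt's results was available for general entire functions. The case of polynomials $u,v$ was studied by Flatto \cite{Fl} and by Hansen and Shapiro \cite{HS}, and solved by Lysenko \cite{Ly}. For arbitrary entire functions, Eremenko and Rubel \cite{ER} proved that greatest common right factors exist. The closest recent result is that of Ma, Wang and Yao \cite{MWY}: if $f=g$ is periodic, then $v=\pm u+\mathrm{const}$.

In the cases solved in these papers, $u$ and $v$ are algebraically dependent. This is no longer so in general, as the identity $(ze^z)\circ e^z=e^z\circ(z+e^z)$ shows. In this paper we find all algebraically independent solutions under the hypothesis that, for some $C$ and all large $r$,
\begin{equation}\label{G}
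M(r,f)\le M(r^C,g)\quad\text{and}\quad M(r,g)\le M(r^C,f).
\end{equation}
Here $M$ is the maximum modulus. Condition \eqref{G} holds for any two functions of finite order and positive lower order. It does not restrict the growth of either function separately.

\begin{theorem}\label{T}
Let $f,g,u,v$ be non-constant entire functions satisfying \eqref{main} and \eqref{G}, and suppose that $u$ and $v$ are algebraically independent. Then, after possibly interchanging $(f,u)$ and $(g,v)$ and making affine changes of the variables $x$ and $y$, there are a polynomial $P\ne0$ and an entire function $h$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $u=e^h$, $v=h+e^hP(e^h)$, and $g$ is periodic;
\item[(ii)] $u=\cos h$, $v=h+P(\cos h)\sin h$, and $g$ is periodic;
\item[(iii)] $u=\cos h$, $v=(h+P(\cos h)\sin h+c)^2$ with $c\in\pi\Q$, and $g(y^2)$ is periodic. If $c=0$, then $h$ may also be the square root of an entire function.
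\end{enumerate}
\end{theorem}

All these pairs $(u,v)$ occur (Example~\ref{ex}). Thus the exponential and the cosine take the places of the powers and the Chebyshev polynomials.

\begin{corollary}\label{cor}
Assume \eqref{G}, and assume that none of the functions $f(z)$, $g(z)$, $f(z^2+c)$, $g(z^2+c)$, $c\in\C$, is periodic. Then the normalization of every non-algebraic component of the curve $f(x)=g(y)$ is hyperbolic.
\end{corollary}

Two parts of Ritt's problem are not settled here. We do not treat pairs $f,g$ that violate \eqref{G}, for which the list must be longer (Example~\ref{ex2}). Nor do we classify the algebraic components of the curve; for these see \cite{Ly,Pak}.

Our approach is the following. In a region where $u$ and $v$ behave like exponentials, the monodromies of $\log u$ and $\log v$ are two symmetries of $f\circ u$. We show that they can be linearized simultaneously, as affine maps, up to a very small error. An auxiliary polynomial then turns this approximate local statement into an exact global differential equation. The group generated by two such monodromies was used for polynomials $u,v$ in \cite{Ly}. The regions are those of Wiman--Valiron theory in Macintyre's form \cite{Mac}, and points of maximum modulus are used for a related purpose in \cite{MWY}. Auxiliary polynomials come from transcendence theory; their use in factorization problems goes back to Steinmetz \cite{St} and Brownawell \cite{Br}. The approximation of maps by flows is due to Neishtadt, and we follow Gelfreich and Vieiro \cite{GV}.

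Section~\ref{S2} contains preliminaries, and Section~\ref{S3} constructs the region just mentioned. In Section~\ref{S4} we derive the differential equation from the existence of a local model. The model is built in Sections~\ref{S5} and~\ref{S6}, in a resonant and a non-resonant case. Section~\ref{S7} proves Theorem~\ref{T}, and Section~\ref{S8} gives examples. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $D(a,r)$ for an open disc and $D_r=D(0,r)$. A \emph{symmetry} of a holomorphic function $\Phi$ is a holomorphic map $\gamma$ such that $\Phi\circ\gamma=\Phi$ wherever both sides are defined.

Most objects below depend on a parameter $T$, which tends to infinity along a sequence. We pass to subsequences without notice. The letters $c,C$ denote positive constants independent of $T$. A quantity is
\begin{itemize}
\item \emph{moderate} if it is $O(e^{CT})$ for some $C$, and \emph{appreciable} if its reciprocal is moderate;
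\item \emph{tiny} if it is $O(e^{-cT})$ for some $c$;
\item \emph{negligible} if it is $O(e^{-CT})$ for every $C$.
\end{itemize}
We write $A\doteq B$ if $A-B=O(\exp(-e^{cT}))$ for some $c$. A number that is not negligible is appreciable along a subsequence. By the two-constants theorem, a moderate holomorphic function on a fixed domain that is negligible on a fixed disc is negligible on every compact subset.

\subsection{Three standard tools}

\begin{lemma}\label{good}
Let $\phi$ be holomorphic in $D_4$, with $|\phi|\le e^N$ and $\sup_{D_1}|\phi|\ge e^{-N}$, where $N\ge1$. Then $\phi$ has at most $CN$ zeros in $D_3$, and the area integral of $|\log|\phi||+|\phi'/\phi|$ over $D_3$ is at most $CN$. For $\Lambda>0$ and $r<1/2$, all $\zeta\in D_1$ outside a set of area $C/\Lambda+CNr^2$ satisfy
$$|\log|\phi||+|\phi'/\phi|\le\Lambda N\quad\text{in }D(\zeta,r).$$
\end{lemma}

\begin{proof}
The first assertion follows from the Poisson--Jensen formula. For the second, discard the $2r$-neighbourhoods of the zeros. Away from the zeros the integrand is subharmonic, so the mean value inequality and Chebyshev's inequality apply.
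\end{proof}

\begin{lemma}\label{per}
Let $\phi$ be holomorphic for $|\Re\sigma|<\ell$, $|\Im\sigma|<K$, where $K\ge10$, and let $|\phi(\sigma+2\pi i)-\phi(\sigma)|\le\eps$. Then there is a $2\pi i$-periodic holomorphic function $\tilde\phi$ on $|\Re\sigma|<\ell-1$ with $|\phi-\tilde\phi|\le C_K\ell\eps$.
\end{lemma}

\begin{proof}
Patch the translates of $\phi$ with a partition of unity in $\Im\sigma$. The result is periodic, and its $\bar\partial$-derivative is $O(\eps)$. Correct it with the Cauchy kernel of the cylinder, whose $L^1$ norm is $O(\ell)$.
\end{proof}

Let $\tau$ be holomorphic on a domain, with $\tau-\id=O(e^{-c_0T})$. Put $n=\lfloor e^{c_0T/4}\rfloor$ and
$$\Delta\phi=\phi\circ\tau-\phi,\qquad L_\tau\phi=\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\Delta^j\phi,\qquad V_\tau=L_\tau\id .$$
Let $F^t$ be the flow of the vector field $V_\tau$. The next lemma is proved in the Appendix.

\begin{lemma}\label{flow}
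At distance at least $T^{-4}$ from the boundary we have $V_\tau=O(e^{-c_0T})$, $\tau\doteq F^1$, and $L_\tau\phi\doteq V_\tau\phi'$ for every moderate holomorphic $\phi$. The errors are $O(\exp(-e^{c_0T/5}))$. Moreover, $L_\tau\phi-\vartheta=O(\sup|\Delta\phi-\vartheta|)$ for every constant $\vartheta$.
\end{lemma}

Since $V_\tau'$ is tiny, we have $F^t-\id=tV_\tau\cdot(1+\text{tiny})$ for bounded $t$.

\subsection{Symmetries close to translations}
Two independent translations cannot both preserve a non-constant holomorphic function. The following lemma is a quantitative form of this fact.

\begin{lemma}\label{MP}
Let $\Phi$ be non-constant and holomorphic in $D_{L+20}$, where $L\ge1$. Let $\tau$ and $\gamma$ be symmetries of $\Phi$ defined in this disc, with $|\tau(t)-t-1|\le\mu\le1/100$ and $|\gamma(t)-t|\le2$. Then:
\begin{enumerate}
\item[(A)] every disc of radius $15$ centred in $D_L$ contains a point where $|\Im(\gamma(t)-t)|\le10\mu$;
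\item[(B)] there is a real number $\vartheta$ with $|\gamma(t)-t-\vartheta|\le CL(\mu+e^{-cL})$ in $D_{L/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) We may take the centre to be $0$ and assume $\mu>0$. Let $q$ be a point where $|\Phi|$ is maximal on the hexagon
$$\{|\Re t|\le10,\ |\Im t|+2\mu|\Re t|\le10\}.$$
No point at which $\Phi=\Phi(q)$ is interior to the hexagon. By Rouch\'e's theorem, $q$ has preimages under $\tau$ and $\gamma$ within distance $2$. If $\Re q\ge2$, then $\tau^{-1}(q)$ is interior, and if $\Re q\le-2$, then $\tau(q)$ is interior. Hence $|\Re q|<2$, and $q$ lies on the top or the bottom of the hexagon, say the top. The points $\gamma(q)$ and $q'=\gamma^{-1}(q)$ are not interior, so their imaginary parts are at least $\Im q-10\mu$. Thus $\psi(t)=\Im(\gamma(t)-t)$ satisfies $\psi(q)\ge-10\mu$ and $\psi(q')\le10\mu$, and (A) follows.

(B) Let $m(r)=\sup_{D_r}|\psi|$. By (A) and the gradient estimate for harmonic functions, $m(r)\le10\mu+\frac12m(r+C)$ for $r+C\le L$. Hence $m(L/2)\le20\mu+Ce^{-cL}$. Now pass to the conjugate harmonic function.
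\end{proof}

\begin{corollary}\label{MP1}
There are absolute constants $K_0,\eps_0>0$ with the following property. Let $H_1,H_2$ be non-constant entire functions with period $1$, and let $H_2\circ s=H_1$ in a disc of radius $K_0$. Suppose that $|s'/\kappa-1|\le\eps_0$ and $|s''-\kappa_1|\le\eps_0|\kappa_1|$ there, where $\kappa,\kappa_1$ are constants and $|\kappa|\ge1$. Then $\kappa_1=0$.
\end{corollary}

\begin{proof}
The map $\gamma=s^{-1}\circ(s+1)$ is a symmetry of $H_1$, and $\gamma'-1=-\kappa_1\kappa^{-2}(1+O(\eps_0))$. By Lemma~\ref{MP}(A), $|\Im(\gamma-\id)|\le20|\kappa_1\kappa^{-2}|$ in the concentric disc of radius $K_0/2$. Along a suitable diameter this function changes by at least $K_0|\kappa_1\kappa^{-2}|/2$.
\end{proof}

\begin{corollary}\label{MP2}
Let $H$ be a non-constant periodic entire function. Let $U_1,U_2$ be holomorphic in a sector at infinity, and suppose that $U_1',U_2'$ are Puiseux series at infinity with leading exponents greater than $-1$. If $H\circ U_1=H\circ U_2$, then $U_2=\pm U_1+\mathrm{const}$.
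\end{corollary}

\begin{proof}
We may assume that the period is $1$ and that $|U_2'/U_1'|\ge1$ far along a ray. The first two derivatives of $s=U_2\circ U_1^{-1}$ are Puiseux series in the original variable $x$. A disc of radius $K_0$ in the variable $U_1$ has size $o(|x|)$ in the variable $x$. So Corollary~\ref{MP1} shows that $s$ is affine. The periods of $H$ form a cyclic group, which is preserved by the multiplier of $s$. Hence this multiplier is $\pm1$.
\end{proof}

\section{First results on the solutions}\label{S3}

From now on $f,g,u,v$ are non-constant and satisfy \eqref{main} and \eqref{G}. We write $\dot u=z\,du/dz$.

\subsection{Choice of the radii}
Put $a(\rho)=\log^+M(e^\rho,u)$, $b(\rho)=\log^+M(e^\rho,v)$ and $\mathfrak m=\max(a,b)$. These functions are convex, and $\mathfrak m(\rho)\ge c\rho$ for large $\rho$. Let $k$ be an absolute constant, to be fixed in the proof of Lemma~\ref{Liou}. For $\rho_1\to\infty$, let $\rho_0$ maximize $\mathfrak m(\rho)(\rho_1-\rho)^k$ on $[0,\rho_1]$. Put $T=\mathfrak m(\rho_0)$ and $h=\rho_1-\rho_0$. Then
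\begin{equation}\label{peak}
T(h/\rho_1)^k\ge c\rho_1,\qquad \mathfrak m(\rho_0+ht)\le T(1-t)^{-k}+C\quad(t<1),\qquad h\le2k\rho_0 .
\end{equation}
The first inequality follows by comparison with $\rho=\rho_1/2$, and it shows that $T,\rho_0\to\infty$. The second follows from maximality. The third holds because $T-\mathfrak m(0)\le\rho_0\mathfrak m'_+(\rho_0)\le kT\rho_0/h$.

We regard $u,v$ as functions of $w$, where $z=\exp(\rho_0+i\theta_0+hw)$ and $\theta_0$ will be chosen below. Cauchy's estimate on discs of radius $(1-\Re w)/2$, together with $Th^k\ge1$, gives
\begin{equation}\label{growth}
\log\max(|u|,|v|,|\dot u|,|\dot v|)\le C\bigl(T(1-\Re w)^{-k}+1\bigr)\qquad(\Re w\le1/2).
\end{equation}

\begin{lemma}\label{Liou}
For every $c>0$ there is $C_0$ with the following property. Let $d\ge1$ be fixed, and let $Q=Q_T$ be polynomials of degree at most $d$ with coefficients of modulus at most $1$. Suppose that $|Q(u,v,\dot u,\dot v)|\le e^{-C_0dT}$ on a continuum of diameter at least $c$ in $\{|w|\le1/4\}$. Then $Q(u,v,\dot u,\dot v)\to0$ uniformly for $|z|\le1$.
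\end{lemma}

\begin{proof}
By \eqref{growth}, the subharmonic function $\psi=d^{-1}\log|Q(u,v,\dot u,\dot v)|-C$ is at most $CT(1-\Re w)^{-k}$. Put $r_j=2^j/(8k)$ and $B_j=D(-r_j,r_j/2)$, and let $m_j=\sup_{B_j}\psi$. Beurling's estimate for the harmonic measure of a continuum gives $m_0\le-(c'C_0-C)T$ with $c'>0$.

Apply the two-constants theorem in the half-plane $\Re w<-r_j/4$. If $m_j\le0$, it gives $m_{j+1}\le\lambda m_j+C2^{-kj}T$, where $\lambda\in(0,1)$ is absolute by scale invariance. Fix $k$ so that $2^{-k}\le\lambda/2$. If $C_0$ is large, induction gives $m_j\le-\lambda^jT\le-2^{-kj}T$.

By \eqref{peak} there is $j\ge0$ with $\rho_0/4\le hr_j\le\rho_0/2$, and for this $j$ we have $m_j\le-cT(h/\rho_1)^k\to-\infty$. The image of $B_j$ in the $z$-plane contains a circle $|z|=r>1$. The maximum principle finishes the proof.
\end{proof}

\subsection{A long rectangle}

\begin{proposition}\label{tube}
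After possibly interchanging $(f,u)$ and $(g,v)$, there are $c_0>0$ and real numbers $\kappa=\kappa_T\in[0.9,C]$ with the following property. For all $K\ge3$ and $\delta_1>0$ there is $\ell$, a constant multiple of $T$ with $\ell\le\delta_1T$, and a holomorphic map $w(\sigma)$ from
$$\Sigma=\{|\Re\sigma|<\ell,\ |\Im\sigma|<K\}$$
to $D_{1/4}$ such that
$$u(w(\sigma))=x_0e^\sigma,\qquad v(w(\sigma))=y_0e^{s(\sigma)},\qquad s(\sigma)=\kappa\sigma+O(e^{-c_0T}).$$
The constants $x_0,y_0$ are moderate and appreciable. For $|\theta|<K$, the image under $w$ of the segment $i\theta+[0,\ell/10]$ has diameter at least $c$.
\end{proposition}

Note that $\kappa$ and $c_0$ do not depend on $K$ and $\delta_1$.

\begin{proof}
\Step{Step 1: a common point of large modulus}
By \eqref{peak} we may assume that $a(\rho_0+ht)/T\to\alpha(t)$ and $b(\rho_0+ht)/T\to\beta(t)$ for $t<1$. The limits are convex and tend to $0$ at $-\infty$, and one of them equals $1$ at $t=0$. Call $t$ \emph{regular} for $\alpha$ if $\alpha(t)>0$ and $\alpha'(t)$ exists. Then $\alpha'(t)>0$.

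Let $t$ be regular for $\alpha$, and let $|u|$ attain its maximum on $\Re w=t$ at $w_*$. Given $\eps>0$, take $\varrho$ small and put $w=w_*+\varrho\zeta$ and $m=\varrho T\alpha'(t)$. For large $T$ we have
\begin{equation}\label{E1}
u=e^{T\alpha(t)+m\zeta}E_1(\zeta),\qquad \sup_{D_5}|E_1|\le e^{\eps m},\qquad\sup_{D_1}|E_1|\ge e^{-\eps m}.
\end{equation}
By Lemma~\ref{good}, at most points of $D_1$ we have $u'/u=m(1+O(\sqrt\eps))$ on a disc of radius $10/m$, and $|E_1|\ge e^{-\sqrt\eps m}$ there. Letting $\varrho\to0$, we obtain:
\begin{itemize}
\item[$(*)$] for every $\eps'>0$ and all large $T$, the set $u(D(w_*,\eps'))$ contains a circle centred at $0$ of radius at least $e^{T(\alpha(t)-\eps')}$.
\end{itemize}
By \eqref{main} and \eqref{G}, this gives $\beta(t)\ge\alpha(t)/C$. The same holds with $\alpha$ and $\beta$ interchanged, so both are positive near $0$.

Fix $t_0\in(-1/10,0)$ regular for both, and let $w_*$ be the point for $u$ on $\Re w=t_0$. Choose $\theta_0$ so that $w_*=t_0$. Let $t<t'<t_0$, with $t$ regular for $\beta$. Apply $(*)$ to $v$ at $t$ and to $u$ at $t_0$. Since $\alpha(t')<\alpha(t_0)$, for small $\eps'$ we get
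$$M(e^{T(\beta(t)-\eps')},g)\le\sup_{\Re w\le t'}|f\circ u|\le M(e^{T(\alpha(t_0)-\eps')},f)\le\sup_{D(w_*,\eps')}|g\circ v|.$$
Hence $\sup\log|v|\ge T(\beta(t)-\eps')$ on $D(w_*,\eps')$. Letting $t\to t_0$, we see that at the same point $w_*$
$$v=e^{T\beta(t_0)+\kappa_0m\zeta}E_2(\zeta),\qquad\kappa_0=\beta'(t_0)/\alpha'(t_0),$$
where $E_2$ satisfies the bounds in \eqref{E1}. By symmetry we may assume $\kappa_0\ge1$.

\Step{Step 2: the ratio of the logarithmic derivatives}
Put
$$A=(E_1+E_1'/m)E_2,\qquad B=(\kappa_0E_2+E_2'/m)E_1,\qquad W=AB'-A'B .$$
Then $B/A=(v'/v)/(u'/u)$. These three functions are at most $e^{7\eps m}$ in $D_4$, and $\sup_{D_1}|A|\ge e^{-3\sqrt\eps m}$ by Lemma~\ref{good}. Fix a small $\eta>0$, depending only on $\kappa_0$, and take $\eps$ much smaller than $\eta^2$.

We claim that $|W|\le e^{-\eta m}$ in $D_1$. If not, Lemma~\ref{good} gives a disc of radius $10K_0/m$ on which $E_1,E_2,A,W$ have logarithmic derivatives $O(\sqrt\eta\,m)$. On this disc regard $s=\log v$ as a function of $\sigma=\log u$. Then $s'=\kappa_0+O(\sqrt\eta)$, while $s''=Wu/(A^2u')$ is a non-zero constant times $1+O(\sqrt\eta)$. This contradicts Corollary~\ref{MP1} for $f(e^{2\pi it})$ and $g(e^{2\pi it})$.

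By Lemma~\ref{good} there is a circle $|\zeta|=r\in(1/2,1)$ on which $|A|\ge e^{-C\sqrt\eps m}$. Integrating $(B/A)'=W/A^2$ along it and using the maximum principle, we find $\kappa\in\C$ with $|B-\kappa A|\le e^{-\eta m/3}$ in $D_{1/2}$. So on a disc given by Lemma~\ref{good} for $E_1$ and $E_2$, we have $s'=\kappa+\text{tiny}$, and $\kappa=\kappa_0+O(\sqrt\eps)$. By Lemma~\ref{MP}(A), the function $s^{-1}(s(\sigma)+2\pi i)-\sigma$ takes a purely imaginary value there. Thus $\Im\kappa$ is tiny, and we may take $\kappa$ real. Consequently there are $\varrho_1,c_1>0$ such that
\begin{equation}\label{Wr}
\Bigl|u\frac{dv}{dw}-\kappa v\frac{du}{dw}\Bigr|\le e^{T(\alpha(t_0)+\beta(t_0)-c_1)}\qquad\text{in }D(w_*,\varrho_1).
\end{equation}

\Step{Step 3: the rectangle}
Now take $\eps$ as in Lemma~\ref{app} of the Appendix, and take $\varrho$ very small compared with $\varrho_1$, $c_1$ and $\delta_1$. Apply that lemma to $E_1$. For $\mathcal G$ take the set of points of $D_{1/2}$ at which $|\log|E_j||+|E_j'/E_j|\le\sqrt\eps\,m$ for $j=1,2$. We obtain $w(\sigma)$, with $\ell=\delta m$, $|dw/d\sigma|\le1$ and the required diameters.

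We have $|u|\ge e^{T\alpha(t_0)-Cm}$ on $\Sigma$, and $|v|\ge e^{T\beta(t_0)-Cm}$ at $\sigma=0$. As long as $|v|\ge e^{T(\beta(t_0)-c_1/4)}$, inequality \eqref{Wr} gives $|s'-\kappa|\le e^{-c_1T/2}$, and so $\log|v|$ changes by $O(m)$. Since $m$ is much smaller than $c_1T$, this estimate holds throughout $\Sigma$. Take $c_0=c_1/3$.
\end{proof}

\section{A differential equation with separated variables}\label{S4}

The next theorem is the main technical result of the paper.

\begin{theorem}\label{ODE}
If $u$ and $v$ are algebraically independent, then $v'/u'=\varphi(u,v)$, where $\varphi(x,y)$ is an algebraic function with $\partial_x\partial_y\log\varphi=0$.
\end{theorem}

\subsection{Models}
A \emph{thick annulus} is an annulus $\{|\log|t||<aT\}$ together with its \emph{core} $\{|\log|t||<a'T\}$, where $a>a'>0$ are constants. A \emph{thick disc} is $D_1$ together with the core $\{|t|<e^{-a'T}\}$.

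\begin{definition}
Let $\mathcal D$ be the product of a thick annulus with a thick annulus or disc, and let $\mathcal D_0$ be the product of the cores. A \emph{model} consists of moderate holomorphic functions $x,y,X,Y$ on $\mathcal D$, a segment $I=i\theta+[0,\ell/10]\subset\Sigma$, and points $p_\sigma\in\mathcal D_0$ for $\sigma\in I$. We require, uniformly in $\sigma$:
\begin{enumerate}
\item[(M1)] the values of $x,y,Y/X$ at $p_\sigma$ differ negligibly from those of $u,v,\dot v/\dot u$ at $w(\sigma)$;
\item[(M2)] $(x,y)$ maps a neighbourhood of $p_\sigma$ biholomorphically onto a bidisc of appreciable radius centred at the image of $p_\sigma$; on this neighbourhood $X$ is appreciable, and $Y/X$ is a function of $x$ times a function of $y$;
\item[(M3)] if $P$ is a fixed polynomial, homogeneous in the last two variables, with $P(u,v,\dot u,\dot v)\equiv0$, then $P(x,y,X,Y)$ is negligible on this neighbourhood.
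\end{enumerate}
\end{definition}

\begin{proposition}\label{model}
If $u$ and $v$ are algebraically independent, then there is a model.
\end{proposition}

This is proved in Sections~\ref{S5} and~\ref{S6}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{ODE}]
Fix a large integer $J$, and then $d$ with $(d+1)^3>(2Jd+1)^2$. Consider polynomials $P$ of degree at most $d$ in each of $x,y$ and homogeneous of degree $d$ in $X,Y$. They form a space of dimension $(d+1)^3$. So we can choose $P$, with largest coefficient of modulus $1$, such that all Laurent coefficients of $P(x,y,X,Y)$ with both indices in $[-Jd,Jd]$ vanish. Then $|P(x,y,X,Y)|\le e^{(C-cJ)dT}$ on $\mathcal D_0$, where $c,C$ do not depend on $J,d$.

By (M1) and (M2), a bound of the same form holds for $P(u,v,\dot u,\dot v)$ on $w(I)$. If $J$ is large, Lemma~\ref{Liou} applies. A limit of these polynomials is non-zero and annihilates $(u,v,\dot u,\dot v)$. Hence $v'/u'$ is algebraic over $\C(u,v)$.

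Let $P(x,y,\varphi)$ now denote its minimal polynomial, and put
$$Q=\varphi\,(P_{xy}P_\varphi^2-P_{x\varphi}P_yP_\varphi-P_{y\varphi}P_xP_\varphi+P_{\varphi\varphi}P_xP_y)+P_\varphi P_xP_y .$$
For any function $\varphi(x,y)$ with $P(x,y,\varphi)=0$, implicit differentiation gives
\begin{equation}\label{Q}
Q(x,y,\varphi)=-P_\varphi^3\,(\varphi\varphi_{xy}-\varphi_x\varphi_y).
\end{equation}
Apply the same computation to $Y/X$. By (M3) and Cauchy's estimates, $P(x,y,Y/X)$ and its derivatives of order at most two are negligible at $p_\sigma$. So \eqref{Q} holds there up to a negligible error, and its right side vanishes by (M2). Thus $Q(u,v,\dot v/\dot u)$ is negligible on $w(I)$. Clearing the denominator and applying Lemma~\ref{Liou}, we get $Q(u,v,v'/u')\equiv0$. Since $P_\varphi(u,v,v'/u')\not\equiv0$, the theorem follows from \eqref{Q}.
\end{proof}

\begin{remark}\label{dim1}
The first part of this proof also works in one variable. Suppose that along $I$ the functions $u,v$ agree, up to negligible errors, with the values of two moderate functions on a thick annulus at points of its core. Choosing $(d+1)^2>2Jd+1$, we find that $u$ and $v$ are algebraically dependent.
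\end{remark}

\subsection{The two monodromies}
On $\Sigma$ the function $\Phi(\sigma)=f(x_0e^\sigma)=g(y_0e^{s(\sigma)})$ has the symmetries
$$S(\sigma)=\sigma+2\pi i,\qquad R(\sigma)=s^{-1}(s(\sigma)+2\pi i)=\sigma+2\pi i/\kappa+O(e^{-c_0T}).$$
We fix $K$ large in terms of the words in $S,R$ that will be used, and $\delta_1$ small in terms of $c_0$. We remove bounded margins from $\Sigma$ without comment. Let $\Sigma'=\frac12\Sigma$.

\begin{proposition}\label{V}
Let $\tau$ be a fixed word in $S^{\pm1},R^{\pm1}$ with $\tau-\id=O(e^{-c_0T})$. Suppose that $\tau-\id$ is not negligible on $\Sigma'$, and put $V=V_\tau$. Then:
\begin{enumerate}
\item[(A)] there are real numbers $c_S,c_R$, moderate and appreciable, such that
$$V\circ S\doteq c_SV,\qquad V\circ R\doteq c_RR'V\qquad\text{on }\Sigma;$$
\item[(B)] choose $\lambda$ with $e^{2\pi i\lambda}=c_S$ and $\Re\lambda\in\{0,1/2\}$. Then on $\Sigma'$ the function $e^{-\lambda\sigma}V$ is a Laurent polynomial in $e^\sigma$ of bounded degree, with an appreciable coefficient, up to an error that is tiny relative to its largest term.
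\end{enumerate}
\end{proposition}

\begin{proof}
(A) Let $\gamma$ be $S$ or $R$, and put $\tau_1=\gamma^{-1}\tau\gamma$ and $V_1=V_{\tau_1}$. Since $L_{\tau_1}\gamma=V\circ\gamma$, Lemma~\ref{flow} gives $V\circ\gamma\doteq V_1\gamma'$. By the two-constants theorem, there is a unit disc on which neither $V$ nor $V_1$ is negligible. By Lemma~\ref{good}, it contains a disc of radius $T^{-2}$ on which both are appreciable and constant up to a factor $1+O(1/T)$.

Suppose that $|V_1|\le|V|$ at the centre; otherwise interchange their roles. The function $t=\int d\sigma/V$ is a coordinate on this disc, and its range has radius at least $e^{c_0T/2}$. In this coordinate $\tau(t)\doteq t+1$ and $|\tau_1(t)-t|\le2$. By Lemma~\ref{MP}(B), $\tau_1(t)\doteq t+\vartheta$ with $\vartheta$ real. Lemma~\ref{flow}, applied to $\tau_1$ and $\phi=t$, then gives
$$V_1-\vartheta V=O(\exp(-e^{c_0T/6}))$$
on a disc of radius $T^{-3}$.

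Every point of $\Sigma$ can be reached from this disc by $O(\ell+\log T)$ applications of the three circles theorem. Each of them multiplies the logarithm of the bound by a fixed positive factor. Since $\ell\le\delta_1T$ and $\delta_1$ is small, we get $V_1\doteq\vartheta V$ on $\Sigma$.

(B) By Lemma~\ref{per}, $e^{-\lambda\sigma}V\doteq\sum b_je^{j\sigma}$, where the sum is moderate on $\Sigma$. On $\Sigma'$ the terms with $|j|>J$ contribute $O(e^{CT-J\ell/4})$. Since $V$ is not negligible on $\Sigma'$, some fixed coefficient is appreciable, and it remains to take $J$ large.
\end{proof}

After passing to a subsequence, one of two cases occurs. Either $\kappa-p/q$ is tiny for some positive integers $p,q$ (the \emph{resonant} case), or $|\kappa-p/q|\ge e^{-o(T)}$ for every fixed $p/q$. This alternative is decided before $K$ and $\delta_1$ are chosen.

\section{The resonant case}\label{S5}

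\begin{proof}[Proof of Proposition~\ref{model} in the resonant case]
Decreasing $c_0$, we may assume that $\kappa=p/q$. Put
$$\xi_0(\sigma)=s(\sigma)-\kappa\sigma,\qquad\tau=R^{-p}S^q .$$
By Lemma~\ref{per} and Remark~\ref{dim1},
\begin{equation}\label{open}
\xi_0(\sigma+2\pi iqj)-\xi_0(\sigma)\ \text{ is not negligible on $\Sigma'$ for $j=1,2$.}
\end{equation}
The case $j=1$ shows that Proposition~\ref{V} applies to $\tau$. As $\tau\doteq F^1$, we have $V\circ\tau\doteq\tau'V$, and therefore $c_R^p\doteq c_S^q=:b$.

Define $\tilde V$ by $\tilde V(s(\sigma))=s'(\sigma)V(\sigma)$. Then $\tilde V(s+2\pi i)\doteq c_R\tilde V(s)$. By Lemma~\ref{per},
$$V(\sigma)\doteq e^{\lambda\sigma}\phi_1(\sigma),\qquad\tilde V(s)\doteq e^{\lambda s/\kappa}\phi_2(s),$$
where $\phi_1,\phi_2$ are moderate and have periods $2\pi i$ and $2\pi ip$. For $|\Re\sigma|<\ell/4$ and $|\xi|<1$ put
$$x=x_0e^\sigma,\qquad y=y_0e^{\kappa\sigma+\xi},\qquad X=x\phi_1(\sigma),\qquad Y=ye^{\lambda\xi/\kappa}\phi_2(\kappa\sigma+\xi).$$
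These are moderate functions of $(e^{\sigma/q},\xi)$, because $\lambda=O(T)$. The core is defined by $|\Re\sigma|<\ell/5$ and $|\xi|<e^{-c_0T/2}$, and $p_\sigma=(e^{\sigma/q},\xi_0(\sigma))$.

Choose $\theta$ so that the ray of argument $\theta$ makes an angle at least $c$ with all the zeros of the Laurent polynomial in Proposition~\ref{V}(B). Then $V$ is appreciable on $I$, and hence within an appreciable distance of $I$. At $\xi=\xi_0(\sigma)$ we have
\begin{equation}\label{tang}
(X,Y)\doteq e^{-\lambda\sigma}V(\sigma)\cdot(u,\,s'v),
\end{equation}
and $(u,s'v)$ is proportional to $(\dot u,\dot v)$. This gives (M1). Since $Y/X=x^{-1}e^{-\lambda\sigma}\phi_1(\sigma)^{-1}\cdot ye^{\lambda s/\kappa}\phi_2(s)$ with $s=\kappa\sigma+\xi$, (M2) holds as well.

To prove (M3), let $E(\sigma,\xi)=P(x,y,X,Y)$. This function has period $2\pi iq$ in $\sigma$. For bounded real $t$ put $\xi_t(\sigma)=s(F^t(\sigma))-\kappa\sigma$. We have $F^tS^q\doteq S^qF^{bt}$ and $S^q=R^p\tau$. Hence, if $t$ and $bt$ are bounded,
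\begin{equation}\label{shift}
\xi_t(\sigma+2\pi iq)\doteq\xi_{1+bt}(\sigma).
\end{equation}
Call $t$ \emph{admissible} if $E(\sigma,\xi_t(\sigma))$ is negligible for $|\Re\sigma|<\ell/5$, $|\Im\sigma|<K/2$. By \eqref{tang}, $t=0$ is admissible. By \eqref{shift} and the two-constants theorem, $t$ is admissible if and only if $1+bt$ is, up to a bounded loss in the range of $\Re\sigma$.

So the numbers $t_j=1+b+\dots+b^{j-1}$ are admissible if $|b|\le1$, and the numbers $t_j=-(b^{-1}+\dots+b^{-j})$ are admissible if $|b|>1$. By \eqref{open} with $j=2$ and \eqref{shift}, $1+b$ is appreciable. Since $b$ is real, the differences $t_i-t_j$ are appreciable for $i\ne j$. Near $I$, so are the differences
$$\xi_{t_i}-\xi_{t_j}=\kappa(t_i-t_j)V\cdot(1+o(1)).$$

Fix $N$ and a point $\sigma$ near $I$. The polynomial in $\xi$ that interpolates $E(\sigma,\cdot)$ at $\xi_{t_1},\dots,\xi_{t_N}$ is negligible. Subtract it, divide by $\prod(\xi-\xi_{t_j})$, and apply the maximum principle in $|\xi|<1$. This gives $E=O(e^{CT-Nc_0T/2})$ in the core, with $C$ independent of $N$. Since $N$ is arbitrary, (M3) follows.
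\end{proof}

\section{The non-resonant case}\label{S6}

\begin{lemma}\label{comm}
In the non-resonant case, the commutator $\tau=S^{-1}R^{-1}SR$ differs negligibly from the identity on $\Sigma'$.
\end{lemma}

\begin{proof}
Suppose not, and apply Proposition~\ref{V}. There is a long interval of values of $\Re\sigma$ on which one term of the Laurent polynomial dominates the others by an exponential factor. There
$$V=b\,e^{(j+i\nu)\sigma}(1+\text{tiny}),$$
where $j\in\frac12\Z$ is fixed, $\nu=O(T)$ is real, and $b$ is appreciable. Since $c_R$ is real, $2j/\kappa$ differs from an integer by a tiny amount. By non-resonance, $j=0$.

Let $q$ be a point where $|\Phi|$ is maximal on a vertical line in this region, with $|\Im q|\le\pi$. Since $M(r,f)$ is strictly increasing, $\Re\tau^{\pm1}(q)\ge\Re q$. So the argument of $V(q)$ is $\pm\pi/2$ up to a tiny error. This holds on every such line, and $\arg V=\arg b+\nu\Re\sigma+\text{tiny}$. Hence $\nu$ is tiny, and $V=i\epsilon(1+\text{tiny})$ with $\epsilon$ real and appreciable.

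We now work in a box of large fixed size in this region. Put $t=\int d\sigma/V$ and $\psi=\Re(i\epsilon t)$, normalized so that $\psi=\Re\sigma+\text{tiny}$. Then $\psi\circ\tau\doteq\psi$, and $\tau$ changes $\Im\sigma$ by $\epsilon(1+o(1))$. Also $\psi\circ S\doteq\psi/c_S+b_1$ for a constant $b_1$, and $c_S=1+\text{tiny}$.

For a level $r$ in the box, consider the compact set
$$\{|x|\le|x_0|e^{r-1}\}\cup\{x_0e^\sigma:\ |\Im\sigma|\le4,\ \Re\sigma\ge r-1,\ \psi(\sigma)\le r\}.$$
Let $x_0e^{\sigma_*}$, written as a point of the second set, be a point where $|f|$ is maximal on it. A moderate number of iterations of $\tau^{\pm1}$ brings each of $\sigma_*,S\sigma_*,S^{-1}\sigma_*$ into $|\Im\sigma|<1$. This does not change $\Phi$, and it changes $\psi$ by an amount $\doteq0$. The resulting points cannot correspond to interior points of the compact set. So, up to errors $\doteq0$, we have $\psi(\sigma_*)=r$ and $\psi(S^{\pm1}\sigma_*)\ge r$. This forces $r/c_S+b_1\doteq r$. Using two values of $r$, we get $c_S\doteq1$.

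The same argument for $g$, in the coordinate $s$, gives $c_R\doteq1$. Hence $S$ and $R$ are translations in the coordinate $t$, up to errors $\doteq0$. Therefore $t\circ\tau\doteq t$, which contradicts $t\circ\tau\doteq t+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model} in the non-resonant case]
By Lemmas~\ref{comm} and~\ref{per}, $R$ differs negligibly from a map $\sigma+i\omega+e(\sigma)$. Here $\omega=2\pi/\kappa$, and $e=\sum e_je^{j\sigma}$ is tiny and periodic.

We linearize this map by Newton's method. Fix integers $n$ and $J$, and conjugate by
$$\sigma+\sum_{0<|j|\le J}\frac{e_je^{j\sigma}}{e^{ij\omega}-1}.$$
The denominators are at least $e^{-o(T)}$ in modulus. Absorb $e_0$ into $i\omega$, and narrow the strip by $\ell/(10n)$. The new error is at most $e^{o(T)}\sup|e|^2+Ce^{-J\ell/(10n)}$. We repeat this step $n$ times, and then let $n$ and $J/n$ tend to infinity slowly with $T$. We obtain $\omega'=\omega+\text{tiny}$ and a map $\chi$, with $\chi-\id$ periodic and tiny, such that
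$$R(\chi(\sigma))-\chi(\sigma+i\omega')\quad\text{is negligible for }|\Re\sigma|<\ell/3,\ |\Im\sigma|<K/4 .$$

Put $x(\sigma_1)=x_0e^{\chi(\sigma_1)}$. By Lemma~\ref{per}, $y_0e^{s(\chi(\sigma_2))}$ differs negligibly from a function $y(\sigma_2)$ of period $i\omega'$. Put $X=dx/d\sigma_1$ and $Y=dy/d\sigma_2$. These are functions of $t_1=e^{\sigma_1}$ and $t_2=e^{2\pi\sigma_2/\omega'}$ on a product of thick annuli. We take $\theta=0$ and define $p_\sigma$ by $\sigma_1=\sigma_2=\chi^{-1}(\sigma)$. Conditions (M1) and (M2) are immediate.

For (M3), let $E(\sigma_1,\sigma_2)=P(x,y,X,Y)$. Then $E(\sigma,\sigma)$ is negligible for $|\Im\sigma|<K/4$. By the two-constants theorem, it is negligible for $\Im\sigma$ in any bounded range. By periodicity in $\sigma_1$, $E(\sigma,\sigma+2\pi ij)$ is negligible for every fixed $j$. By non-resonance, the corresponding values of $t_2$ have appreciable differences, and they have almost the same modulus.

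Take $2N$ of these values $t^{(j)}$, and subtract the interpolating polynomial. Divide by $\prod(t_2-t^{(j)})/t_2^N$, and apply the maximum principle on the annulus. We get $E=O(e^{CT-cNT})$ near $p_\sigma$. Since $N$ is arbitrary, (M3) follows.
\end{proof}

\section{Classification of the solutions}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T}]
The image of $(u,v)$ lies in a component $Z$ of the curve $f(x)=g(y)$. By hypothesis, $Z$ is not algebraic. Its normalization is non-compact and receives a non-constant map from $\C$, so it is $\C$ or $\C^*$. The pair $(u,v)$ factors through the universal covering of this normalization, and we may replace $(u,v)$ by that covering.

We use the standard notation of Nevanlinna theory \cite{Hay}. The preimage of any point of $\C^2$ now has counting function $o(T(r,u)+T(r,v))$. Indeed, it is $O(\log r)$ or $O(r)$ in the two cases, while $u$ and $v$ are not both rational on the normalization.

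\Step{Step 1: reduction to rational data}
By Theorem~\ref{ODE}, $\varphi=\omega_1(x)/\omega_2(y)$ with algebraic functions $\omega_1,\omega_2$. The function $\omega_1'/\omega_1=\partial_x\log\varphi$ belongs to the field $\C(x,y,\varphi)$. So it defines a meromorphic function of $z$. Hence $u$ lifts to the curve with function field $\C(x,\omega_1'/\omega_1)$, and the lift omits the poles of $x$.

By Picard's theorem, $u=A\circ u_1$ with $u_1$ entire. Here $A$ is either a polynomial, or a Laurent polynomial with poles at $0$ and $\infty$; in the second case $u_1$ omits $0$. In the coordinate $x_1$ given by $x=A(x_1)$, the coefficient of the form $\omega_1\,dx$ is algebraic and has a rational logarithmic derivative. Thus
$$\omega_1\,dx=\mathrm{const}\cdot\prod_i(x_1-a_i)^{d_i-1}\,dx_1,\qquad d_i\in\Q .$$
In the same way $v=B\circ v_1$, and $\omega_2\,dy$ has a similar expression in the coordinate $y_1$. The two forms have the same pull-back to the $z$-plane.

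\Step{Step 2: counting ramification}
Mark the points $a_i$ with $d_i\ne1$, and also $0$ if it is a pole of $A$. Give a marked point the weight $1-1/q$ if $d_i=1/q$ for an integer $q\ge2$ and the point is not a pole of $A$. Give it the weight $1$ otherwise. Let $W_1$ be the total weight, and define $W_2$ in the same way on the other side.

Suppose that $u_1$ takes a marked value $a_i$ with multiplicity $\mu$, at a point where $v_1$ takes an unmarked value with multiplicity $\nu$. Comparing the orders of the two forms gives $\nu=\mu d_i$. The order of $u_1'v_1'$ at this point is $\mu+\nu-2$. It is at least $\mu(1-1/q)$ if $d_i=1/q$. Otherwise $\nu\ge2$, and it is at least $\mu$. The same holds with the sides interchanged. Points at which both values are marked contribute $o(T(r,u_1)+T(r,v_1))$.

The second main theorem gives
$$\sum_im(r,a_i,u_1)+N(r,1/u_1')\le T(r,u_1)+O(\log(rT(r,u_1)))$$
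outside a set of finite measure, and likewise for $v_1$. Adding the two inequalities, we get
$$(W_1-1)T(r,u_1)+(W_2-1)T(r,v_1)\le o\bigl(T(r,u_1)+T(r,v_1)\bigr).$$
So we may assume that $W_2\le1$. Then there is at most one marked point on the second side, or there are two points with exponents $1/2$. After an affine change of $y_1$, the form $\omega_2\,dy$ is a multiple of $y_1^{d-1}dy_1$ with $d\in\Q$, or of $dy_1/\sqrt{1-y_1^2}$. Thus $Z$ is given by
$$y=B(\Pi(U(x))),\qquad\Pi(t)=e^t,\ \cos t\ \text{ or }\ t^{1/d},$$
where $U$ is a primitive of a constant multiple of $\omega_1$. With $H=g\circ B\circ\Pi$ we have $f=H\circ U$.

\Step{Step 3: $\Pi$ is a power}
Suppose that $\Pi(t)$ is $e^t$ or $\cos t$. Then $H$ is entire and periodic, and $M(r,H)\ge M(e^{cr},g)$. If $\omega_1\,dx$ had a multiple pole on its Riemann surface, then $U$ would cover circles of arbitrarily large radius $r$ at points with $|x|\le r^C$. This would contradict \eqref{G}. So all the poles are simple. Every period of the integral $U$ is a period of $H$, so it lies in a fixed cyclic group containing the period of $\Pi$. Hence $e^{U}$, respectively $e^{iU}$, is algebraic, and so is $Z$. This is a contradiction.

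Thus $\Pi(t)=t^{1/d}$. Since $Z$ is not algebraic, $U$ has a period $c\ne0$. So $H(t)=H(t+c)$ for suitable branches of $H$. The right side is regular at $t=0$, which is the only possible singularity of $H$. Hence $H$ is entire and periodic. Since $H$ is bounded near $0$, we have $d>0$ and $B$ is a polynomial. Write $d=p/q$ in lowest terms. Then $H$ is invariant under the rotation of order $q$, so $q\le2$. In particular, $v_1^{2d}=U(u)^2$ is entire.

\Step{Step 4: the Riemann surface of $U$}
We have $M(r,H)\le M(r^C,g)$. By \eqref{G}, every branch of $U$ grows like a positive power of $x$ at infinity. By Corollary~\ref{MP2}, any two branches satisfy $U_2=\pm U_1+\mathrm{const}$. Thus the Riemann surface $\hat Z$ of $U$ is a branched Galois covering of a domain in the $x$-plane. Its group $\Lambda$ is an infinite group of symmetries $\pm t+\mathrm{const}$ of $H$.

Let $\Lambda_0$ be the subgroup of $\Lambda$ that preserves $U^2$. The pair $(u,v_1^{2d})$ defines a non-constant map $h_1\colon\C\to\hat Z/\Lambda_0$, so this quotient is $\C$ or $\C^*$. An involution in $\Lambda$ has a finite centralizer, so it has finitely many fixed points over each of the finitely many branch values. Hence $\hat Z$ is of finite type.

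The infinite group $\Lambda$ acts properly discontinuously on $\hat Z$ with non-compact quotient. Therefore $\hat Z=\C$, and $\Lambda$ is an infinite cyclic or dihedral group of affine maps. After affine changes of the coordinate $t$ on $\hat Z$ and of $x$, we have $x=e^t$ or $x=\cos t$. The derivative $dU/dt$ is entire, periodic and algebraic in $x$. Thus
$$U=c\,t+L(e^t)\quad\text{or}\quad U=c\,t+L(e^{it}),\qquad c\ne0,$$
where $L$ is a Laurent polynomial. It is non-constant because $U$ grows like a power of $x$.

By Hadamard's theorem, $U$ has infinitely many zeros. Only finitely many of them are multiple, since $dU/dt$ is periodic with finitely many zeros per period and $c\ne0$. If $p\ge2$, the identity $v_1^{2d}=U^2\circ h_1$ shows that the simple zeros give infinitely many totally ramified values of the entire function $h_1$. This is impossible, so $p=1$.

Hence $y=Q(U)$ for a polynomial $Q$, and $g\circ Q=H$. Corollary~\ref{MP2}, applied to the branches of $Q^{-1}$ at infinity, gives $\deg Q\le2$. After an affine change of $y$ and of $U$, we have $c=1$ and either $y=U$ or $y=U^2$.

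\Step{Step 5: the three families}
The normalization of $Z$ is $\hat Z$, unless $y=U^2$ and $\Lambda$ contains $U\mapsto-U$. In that case it is the quotient of $\hat Z$ by this involution.

Let $x=e^t$. Then $H(U)=f(e^t)$ is bounded for $\Re t<0$. So $L$ has no pole at $0$, and $H$ is bounded in a half-plane. Being periodic and non-constant, $H$ cannot be even. Hence $y=U$, and we obtain (i).

Let $x=\cos t$. The map $t\mapsto-t$ changes $U$ into $-U+\mathrm{const}$. So $U=t+P(\cos t)\sin t+c'$ with $P\ne0$. If $y=U$, we obtain (ii). If $y=U^2$, then $H$ is even, so $2c'$ and $2\pi$ are both periods of $H$, and $c'\in\pi\Q$. If moreover $U\mapsto-U$ belongs to $\Lambda$, it has the form $t\mapsto2\pi j-t$. Translating $t$ by $\pi j$, and changing the sign of $x$ if necessary, we make $c'=0$. The normalization then has the coordinate $t^2$. This gives (iii).
\end{proof}

Corollary~\ref{cor} follows, because a non-hyperbolic component carries a non-constant entire curve.

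\section{Examples}\label{S8}

\begin{example}\label{ex}
Let $P\ne0$ be a polynomial. The pair in (i) solves \eqref{main} with $f(x)=xe^{xP(x)}$ and $g(y)=e^y$. For $n\ge1$ the function
$$f_n(x)=\cos\bigl(n\arccos x+nP(x)\sqrt{1-x^2}\bigr)$$
is entire. The pair in (ii) solves \eqref{main} with $f=f_1$ and $g=\cos$. The pair in (iii), with $c=\pi j/n$, solves it with $f=(-1)^jf_n$ and $g(y)=\cos(n\sqrt y)$. All these outer functions have finite order and positive lower order. The pairs $(u,v)$ are algebraically independent, since $h$ is transcendental over $\C(e^h)$ and over $\C(\cos h)$.
\end{example}

\begin{example}\label{ex2}
Condition \eqref{G} cannot be dropped from Theorem~\ref{T}. The identities of Example~\ref{ex} remain valid when $P$ is a transcendental entire function. For such $P$, so does Ritt's identity
$$(xP(x)^n)\circ z^n=y^n\circ(zP(z^n)).$$
\end{example}

\begin{example}
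The function $1/\Gamma$ and the Airy function have finite order and positive lower order. Their zeros lie on the non-positive real axis, so neither function is periodic. After a substitution $z\mapsto z^2+c$, the zeros approach a line and the gaps between them tend to $0$, so periodicity fails again. Hence, if $f$ and $g$ are taken among these two functions, all entire solutions of $f(u)=g(v)$ are algebraically dependent.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{flow}]
Replace $\tau$ by $\id+\lambda(\tau-\id)$, where $|\lambda|\le e^{c_0T/2}$. For $j\le n$, use Cauchy's estimate $j$ times, each time with a margin $T^{-4}/(4j)$. This gives
$$|\Delta^j\phi|\le(CjT^4e^{-c_0T/2})^j\sup|\phi|\le4^{-j}\sup|\phi|.$$
The bound for $V_\tau$ and the last assertion follow by applying this to $\tau-\id$ and to $\Delta\phi-\vartheta$. It also shows that $L_\tau\phi-V_\tau\phi'$ and $F^1-\tau$ are moderate holomorphic functions of $\lambda$.

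As a formal series in $\lambda$, the logarithm of the automorphism $\phi\mapsto\phi\circ\tau$ is a derivation. It agrees with $L_\tau$ modulo $\lambda^{n+1}$. Hence both functions vanish to order $n+1$ at $\lambda=0$. Apply the Schwarz lemma at $\lambda=1$.
\end{proof}

\begin{lemma}\label{app}
For every $K\ge3$ there are $\delta,\eps>0$ with the following property for all large $m$. Let $E$ be holomorphic in $D_5$ with $|E|\le e^{\eps m}$. Suppose that $|\log|E||+|E'/E|\le\sqrt\eps\,m$ on a set $\mathcal G\subset D_{1/2}$ of area at least $1/2$. Then there is a holomorphic map $\zeta$ from $\Sigma=\{|\Re\sigma|<\delta m,\ |\Im\sigma|<K\}$ to $D_1$ such that
$$\zeta(0)\in\mathcal G,\qquad|\zeta'|\le1,\qquad e^{m\zeta(\sigma)}E(\zeta(\sigma))=\mathrm{const}\cdot e^\sigma .$$
Moreover, $|\zeta(i\theta+\delta m/10)-\zeta(i\theta)|\ge\delta/20$ for $|\theta|<K$.
\end{lemma}

\begin{proof}
Put $\lambda=1/(500K)$. We take $\delta$ small in terms of $K$, and $\eps$ much smaller than $\delta^2$. Let $P$ be the Taylor polynomial of $E$ of degree $\lfloor\lambda m\rfloor$. Then $|E-P|\le e^{-\lambda m}$ in $D_1$. The function $G=e^{m\zeta}P(\zeta)$ has at most $\lambda m$ critical points and no finite non-zero asymptotic value.

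On $\mathcal G$ we have $|G'/G|\ge m/2$ and $|\log|G||\le m$. By the area formula, some non-critical value $x_0\ne0$ has at least $m/101$ preimages in $\mathcal G$. Starting from each of them, continue the branch $\zeta(\sigma)=G^{-1}(x_0e^\sigma)$ along the rays from $0$ in $2\Sigma$.

This can fail only at a critical point. The function $x_0e^\sigma$ takes each value at most $K$ times in $2\Sigma$. So a critical point of local degree $\mu$ stops at most $\mu K$ branches, and at most $2\lambda Km$ branches fail in all. At least $m/200$ branches remain.

Together these branches cover each non-critical point at most $K$ times. So one of them satisfies
$$\int_{\zeta^{-1}(D_1)}|\zeta'|^2\,dA\le CK/m .$$
It is univalent on discs of radius $1$. By Koebe's theorem, as long as $\zeta(\sigma)\in D_{3/4}$, the quantity $|\zeta'(\sigma)|^2$ is at most $C$ times the part of this integral over $D(\sigma,1)$. By the Cauchy--Schwarz inequality along segments,
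$$|\zeta(\sigma)-\zeta(0)|\le C\bigl(K(1+|\sigma|)/m\bigr)^{1/2}\le C(K\delta)^{1/2}\qquad\text{on }\tfrac32\Sigma .$$
In particular, $\zeta$ stays in $D_{3/4}$, $\zeta'=o(1)$, and $\zeta(i\theta)-\zeta(0)=o(1)$.

Since $G(\zeta(\sigma))=x_0e^\sigma$, it follows that $|P(\zeta(\sigma))|\ge e^{-\lambda m/2}$. Hence $E/P=1+O(e^{-\lambda m/2})$ along this branch. A change of $\sigma$ that fixes $0$ and is exponentially close to the identity gives the required equation.

Finally, between $0$ and $i\theta+\delta m/10$ the function $m\Re\zeta+\log|E|$ increases by $\delta m/10$, while $\log|E|$ increases by at most $2\sqrt\eps\,m$. This proves the last assertion.
\end{proof}

\end{document}
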